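\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\field}{\Bbbk}
\newcommand{\jacobalg}[1]{\mathcal{P}(#1)}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\image}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{case}{Case}

\begin{document}

\title[Superdecomposable pure-injective modules]{Superdecomposable pure-injective modules:\\ Jacobian algebras and uncountable fields}
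\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16G60, 16D70, 16G20, 13F60, 03C60}

\begin{abstract}
Prest's conjecture on superdecomposable pure-injective modules is proved for the Jacobian algebras of all non-degenerate quivers with potential, over every algebraically closed field. Along the way, the countability of the ground field is removed from Ziegler's existence theorem for algebras of finite or countable dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every pure-injective module is the direct sum of two parts. One is the pure-injective hull of a direct sum of indecomposable modules, and the other has no indecomposable direct summand at all. A non-zero module of the second kind is called \emph{superdecomposable}. In 1984, Ziegler \cite{Zi} showed that a ring admitting a superdecomposable pure-injective module has a lattice of pp formulas of undefined width, and he proved the converse for \emph{countable} rings. Whether countability is needed is a long-standing open problem, see \cite[\S7.3]{Pr09}. For finite-dimensional algebras over an algebraically closed field, a conjecture going back to Prest predicts that such modules exist exactly when the algebra is not domestic, see \cite[Chapter 13]{Pr88} and \cite{KP}.

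The width is known to be undefined for non-domestic string algebras (Puninski \cite{Pu04}), tubular algebras (Harland--Prest \cite{HP}), wild algebras (Gregory--Prest \cite{GP}) and strongly simply connected algebras of non-polynomial growth (Kasjan--Pastuszak \cite{KP}). All of these works obtain superdecomposable modules through Ziegler's theorem, and therefore only over countable fields. Constructions valid over any field exist for strictly wild algebras \cite{Pr88,JL} and in the setting of string algebras treated in \cite{Pu08}. To our knowledge, existence has remained open over $\mathbb{C}$ for tubular algebras and for general wild algebras.

The Jacobian algebras of Derksen--Weyman--Zelevinsky \cite{DWZ1} form a natural testing ground for the conjecture. Their representation type was studied by Geiss--Labardini-Fragoso--Schr\"oer \cite{GLS}. The Krull--Gabriel dimension of cluster-tilted algebras was determined in \cite{JPB}. Sardar \cite{Sa} found superdecomposable pure-injective modules for closed surfaces other than the sphere with at most four punctures, again over countable fields.

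\begin{remark}
Infinite dimension enters the problem twice. A superdecomposable module is never finite-dimensional, so the mutation of representations from \cite{DWZ1} does not apply to it. Moreover, some quivers admit no non-degenerate potential with finite-dimensional Jacobian algebra \cite{CT}, so the modules are in general modules over a genuinely complete algebra.
\end{remark}

Our first main result, Theorem \ref{thm:main}, settles the conjecture for this whole class. \emph{Let $(Q,S)$ be a connected non-degenerate quiver with potential over an algebraically closed field of any cardinality. Then $\jacobalg{Q,S}$ has no superdecomposable pure-injective module if and only if it is finite-dimensional and domestic, and this happens if and only if $Q$ is mutation-equivalent to a Dynkin or Euclidean quiver.} The proof rests on Labardini-Fragoso's mutation of arbitrary modules \cite{LF}, of which we use three features:
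\begin{itemize}
\item the mutation $\overline{M}$ of any module $M$ at a vertex $k$ is a module over the complete mutated Jacobian algebra;
\item away from $k$, the modules $M$ and $\overline{M}$ are one and the same module over a common corner algebra;
\item at $k$, mutation interchanges a kernel and an image.
\end{itemize}
It follows that $M$ and $\overline{M}$ have the same endomorphism ring up to square-zero ideals, once simple summands at $k$ are excluded. Thus superdecomposable pure-injective modules can be carried through an entire mutation class (Corollary~\ref{coro:invariance}). This reduces the conjecture to a short list of quivers, whose Jacobian algebras we compare with wild, string and tubular algebras.

That reduction would only settle the case of countable fields, were it not for our second main result, Theorem \ref{thm:ziegler-any-field}. \emph{An algebra of finite or countable dimension over an arbitrary field has a superdecomposable pure-injective module if and only if its lattice of pp formulas has undefined width.} The point is that the existence of such a module survives every extension of the ground field (Theorem \ref{thm:ascent}). In particular, every wild, tubular or non-domestic string algebra over $\mathbb{C}$ has one. We make no claim about Ziegler's problem for arbitrary rings, nor about Prest's conjecture for arbitrary finite-dimensional algebras.

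In \S\ref{sec:pure} and \S\ref{sec:QPs} we state the results that we quote. In \S\ref{sec:mutation} we mutate pure-injective modules, and in \S\ref{sec:fields} we extend scalars. The short list is treated in \S\ref{sec:examples}, and the conjecture is proved in \S\ref{sec:conjecture}.

We write $\field$ for the ground field, which is assumed algebraically closed only where this is said. Quivers are finite and have no loops, paths are composed from right to left, and modules are left modules unless otherwise stated. For a module $M$ and a set $I$, we write $M^{(I)}\subseteq M^I$ for the direct sum and the product of $I$ copies of $M$. Representation-finite algebras count as domestic, and Euclidean quivers are acyclic.

\section{Pure-injective modules and width}\label{sec:pure}

\begin{defi}
A module $M$ over a $\field$-algebra is
\begin{itemize}
\item \emph{pure-injective} if every pure embedding $M\to N$ splits;
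\item \emph{superdecomposable} if $M\neq0$ and $M$ has no indecomposable direct summand;
\item \emph{generic} if it is indecomposable, infinite-dimensional over $\field$, and of finite length over its endomorphism ring;
\item \emph{uniform} if $M\neq 0$ and any two non-zero submodules of $M$ have non-zero intersection.
\end{itemize}
\end{defi}

Thus $M$ is superdecomposable if and only if $\End(M)$ is non-zero and has no primitive idempotent. The injective hull of a non-zero module $X$ is superdecomposable if and only if $X$ has no uniform submodule.

\begin{theorem}\label{thm:pi-criteria}
Let $A$ be a ring, and $\operatorname{mod}$-$A$ the category of its finitely presented right modules.
\begin{enumerate}
\item \cite[Theorem 7.1]{JL} An $A$-module $M$ is pure-injective if and only if, for every set $I$, the summation map $M^{(I)}\to M$ extends to a homomorphism $M^I\to M$.
\item \cite{GJ}, \cite[\S12.1]{Pr09} The rule $M\mapsto(-\otimes_AM)$ is an equivalence from the category of pure-injective $A$-modules to the category of injective objects among the additive functors $\operatorname{mod}$-$A\to\mathbf{Ab}$.
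\end{enumerate}
\end{theorem}

Let $\pp(A)$ be the modular lattice of pp formulas in one free variable for $A$-modules, taken up to equivalence and ordered by implication. We use the following standard description of undefined width \cite[\S\S7.1 and 7.3]{Pr09}.

\begin{defi}\label{def:width}
A lattice is \emph{wide} if it has more than one element and every interval with more than one element contains two incomparable elements. A modular lattice has \emph{undefined width} if one of its sublattices has a wide quotient.
\end{defi}

\begin{theorem}\cite[\S7]{Zi}\label{thm:ziegler}
If a ring $A$ has a superdecomposable pure-injective module, then $\pp(A)$ has undefined width. The converse holds if $A$ is countable.
\end{theorem}

\begin{theorem}\label{thm:known}
Let $A$ be a finite-dimensional algebra over an algebraically closed field.
\begin{enumerate}
\item If $A$ is wild \cite{GP}, a non-domestic string algebra \cite{Pu04}, or tubular \cite{HP}, then $\pp(A)$ has undefined width.
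\item \cite{CB} The algebra $A$ is domestic if and only if it has finitely many generic modules up to isomorphism.
\item If $A$ is the path algebra of a Dynkin or Euclidean quiver, then it has at most one generic module \cite{Ri79,CB}. It has finite Krull--Gabriel dimension \cite{Ge}, and hence no superdecomposable pure-injective module \cite[\S7.3]{Pr09}.
\end{enumerate}
\end{theorem}

\section{Quivers with potential and the mutation of modules}\label{sec:QPs}

We follow \cite{DWZ1} for quivers with potential (QPs), their Jacobian algebras $\jacobalg{Q,S}$, their premutations $\widetilde{\mu}_k(Q,S)$ and their mutations $\mu_k(Q,S)$. A QP is \emph{non-degenerate} if it is $2$-acyclic and remains so under every finite sequence of mutations. The following facts will be used.
\begin{itemize}
\item The Jacobian algebras of $\widetilde{\mu}_k(Q,S)$ and $\mu_k(Q,S)$ are isomorphic, and those of $\mu_k^2(Q,S)$ and $(Q,S)$ are isomorphic \cite[Proposition 4.5, Theorems 4.6 and 5.7]{DWZ1}.
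\item Finite-dimensionality of the Jacobian algebra is invariant under mutation \cite[\S6]{DWZ1}.
\item The Jacobian algebra of the restriction of $(Q,S)$ to a full subquiver is a quotient of $\jacobalg{Q,S}$ \cite[\S8]{DWZ1}, and restrictions of non-degenerate QPs are non-degenerate \cite[Corollary 22]{LF09}.
\end{itemize}

Fix a QP $(Q,S)$ and a vertex $k$ that lies on no $2$-cycle. Put
\[
\Lambda:=\jacobalg{Q,S},\qquad \Lambda':=\jacobalg{\widetilde{\mu}_k(Q,S)},\qquad e:=1-e_k .
\]
The rules $[ba]\mapsto ba$ and $a^*b^*\mapsto-\partial_{ba}(S)$ induce an isomorphism $e\Lambda'e\cong e\Lambda e$ \cite[Proposition 6.1]{DWZ1}. We identify these two algebras and call them $E$.

For a $\Lambda$-module $M$, let $M_{\inn}$ be the direct sum of the spaces $M_{t(a)}$ over the arrows $a$ that end at $k$. Let $M_{\out}$ be the direct sum of the spaces $M_{h(b)}$ over the arrows $b$ that start at $k$. Both depend only on $eM$. The arrows $a$, the arrows $b$ and the elements $\partial_{ba}(S)$ give linear maps
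\[
M_{\inn}\xrightarrow{\ \alpha\ }M_k\xrightarrow{\ \beta\ }M_{\out}\xrightarrow{\ \gamma\ }M_{\inn},\qquad \gamma\beta=0=\alpha\gamma .
\]
Let $p:M_{\out}\to\coker\beta$ be the projection and $\overline{\gamma}:\coker\beta\to M_{\inn}$ the map induced by $\gamma$. Choose a linear section $\sigma$ of the projection $\ker\alpha\to\ker\alpha/\image\gamma$. Set $e\overline{M}:=eM$ and
\[
\overline{M}_k:=\coker\beta\oplus\frac{\ker\alpha}{\image\gamma},\qquad
\overline{\alpha}:=\begin{bmatrix}-p\\0\end{bmatrix}:M_{\out}\to\overline{M}_k,\qquad
\overline{\beta}:=\begin{bmatrix}\overline{\gamma}&\sigma\end{bmatrix}:\overline{M}_k\to M_{\inn}.
\]

\begin{theorem}\cite[\S6.2.3, Propositions 6.7 and 6.12]{LF}\label{thm:LF}
For every $\Lambda$-module $M$, the space $\overline{M}=eM\oplus\overline{M}_k$ is a $\Lambda'$-module. The algebra $E$ acts on $e\overline{M}$ as it does on $eM$, and the arrows $b^*$ and $a^*$ act by the components of $\overline{\alpha}$ and $\overline{\beta}$.
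\end{theorem}

This is the mutation of $M$ with zero decoration. The definition immediately gives
\begin{equation}\label{eq:exchange}
\ker\overline{\alpha}=\image\beta,\qquad \image\overline{\beta}=\ker\alpha,\qquad \ker\overline{\beta}\subseteq\image\overline{\alpha}.
\end{equation}

\section{Mutations of pure-injective modules}\label{sec:mutation}

We keep the notation of \S\ref{sec:QPs}. That mutation preserves pure-injectivity is announced without proof in \cite[\S7]{LF}. For finite-dimensional modules, its effect on homomorphisms is described in \cite[\S6]{DWZ2} and \cite[\S7]{BIRS}, and the argument below is modelled on that case.

\subsection{Preparation}

An $E$-linear map $f:eM\to eN$ induces maps $f_{\inn}:M_{\inn}\to N_{\inn}$ and $f_{\out}:M_{\out}\to N_{\out}$.

\begin{lemma}\label{lemma:extension}
Let $M$ and $N$ be $\Lambda$-modules.
\begin{enumerate}
\item An $E$-linear map $f:eM\to eN$ extends to a homomorphism $M\to N$ if and only if
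\[
f_{\inn}(\ker\alpha^M)\subseteq\ker\alpha^N\qquad\text{and}\qquad f_{\out}(\image\beta^M)\subseteq\image\beta^N .
\]
\item The homomorphisms $M\to N$ that vanish on $eM$ are exactly the composites $M\twoheadrightarrow\coker\alpha^M\to\ker\beta^N\hookrightarrow N$, where the middle arrow is any linear map.
\end{enumerate}
\end{lemma}

\begin{proof}
In each path, split off the first arrow if the path starts at $k$ and the last arrow if it ends at $k$. This writes every element of $\Lambda$ as a \emph{finite} sum of products of scalars, $e_k$, arrows incident to $k$, and elements of $E$, as in \cite[\S6.1]{LF}. Hence a homomorphism $M\to N$ is the same as an $E$-linear map $f:eM\to eN$ together with a linear map $f_k:M_k\to N_k$ such that
\begin{equation}\label{eq:hom}
f_k\alpha^M=\alpha^Nf_{\inn}\qquad\text{and}\qquad\beta^Nf_k=f_{\out}\beta^M .
\end{equation}
This proves (2) and the necessity of the conditions in (1).

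Suppose that the conditions hold. By the first one, $f_k(\alpha^Mx):=\alpha^Nf_{\inn}(x)$ defines $f_k$ on $\image\alpha^M$. The entries of $\beta\alpha$ lie in $E$, so the second equation in \eqref{eq:hom} holds on $\image\alpha^M$. On a complement of $\image\alpha^M$, let $f_k$ be any linear lift of $f_{\out}\beta^M$ through $\beta^N$. Such a lift exists by the second condition. Then \eqref{eq:hom} holds.
\end{proof}

The lemma applies to $\Lambda'$ as well, with $\overline{\alpha}$ and $\overline{\beta}$ in the roles of $\alpha$ and $\beta$. By \eqref{eq:exchange}, mutation only interchanges the two conditions in part (1). We obtain:

\begin{coro}\label{coro:same-maps}
An $E$-linear map $eM\to eN$ extends to a homomorphism $M\to N$ if and only if it extends to a homomorphism $\overline{M}\to\overline{N}$.
\end{coro}

\begin{defi}
A $\Lambda$-module $M$ is \emph{$k$-reduced} if $\ker\beta\subseteq\image\alpha$.
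\end{defi}

If $M$ is not $k$-reduced, Lemma \ref{lemma:extension}(2) provides an idempotent endomorphism of rank one, so $M$ has a one-dimensional direct summand. Hence superdecomposable modules and generic modules are $k$-reduced. By \eqref{eq:exchange}, the $\Lambda'$-module $\overline{M}$ is always $k$-reduced.

\subsection{What mutation preserves}

\begin{prop}\label{prop:preserves}
Let $M$ and $N$ be $k$-reduced $\Lambda$-modules.
\begin{enumerate}
\item The module $M$ is indecomposable (resp.\ superdecomposable) if and only if $\overline{M}$ is.
\item If $\overline{M}\cong\overline{N}$, then $M\cong N$.
\item If $M$ is pure-injective, then so is $\overline{M}$.
\item If $M$ is generic, then so is $\overline{M}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary \ref{coro:same-maps}, the rings $\End_\Lambda(M)$ and $\End_{\Lambda'}(\overline{M})$ have the same image $D$ in $\End_E(eM)$. Both modules are $k$-reduced, so by Lemma \ref{lemma:extension}(2) the kernels of the two surjections onto $D$ have square zero. Idempotents lift modulo such an ideal, and an idempotent is primitive if and only if its image is. Hence each of the two modules is indecomposable if and only if $1$ is primitive in $D$. Each is superdecomposable if and only if $D$ is non-zero and has no primitive idempotent. This proves (1).

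For (2), restrict a pair of inverse isomorphisms between $\overline{M}$ and $\overline{N}$ to $eM$ and $eN$. By Corollary \ref{coro:same-maps}, the restrictions extend to homomorphisms $M\to N$ and $N\to M$. Each of the two composites differs from the identity by an endomorphism of square zero, and is thus invertible.

For (3), let $I$ be a set and let $s:M^I\to M$ extend the summation map. Kernels and images commute with products, so \eqref{eq:exchange} also holds for the pair $M^I$, $\overline{M}^I$. By Lemma \ref{lemma:extension}(1), the restriction of $s$ to $eM^I$ extends to a homomorphism $\overline{s}:\overline{M}^I\to\overline{M}$. Let $\Sigma:\overline{M}^{(I)}\to\overline{M}$ be the summation map. The homomorphism
\[
h:=\overline{s}|_{\overline{M}^{(I)}}-\Sigma
\]
vanishes on $e\overline{M}^{(I)}$. By Lemma \ref{lemma:extension}(2), it is given by a linear map $(\coker\overline{\alpha})^{(I)}\to\ker\overline{\beta}$. Extend this map linearly to $(\coker\overline{\alpha})^{I}$. By the same lemma, the extension defines a homomorphism $h':\overline{M}^I\to\overline{M}$ that extends $h$. Then $\overline{s}-h'$ extends $\Sigma$, and $\overline{M}$ is pure-injective by Theorem \ref{thm:pi-criteria}(1).

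For (4), observe that $eM$ has finite length over $D$. Hence $eM$, $M_{\inn}$ and $M_{\out}$ have finite length over $\End_{\Lambda'}(\overline{M})$. Over this ring, $\image\overline{\alpha}$ is a quotient of $M_{\out}$. Since $\ker\overline{\beta}\subseteq\image\overline{\alpha}$, the module $\overline{M}_k/\image\overline{\alpha}$ is a subquotient of $M_{\inn}$. So $\overline{M}$ has finite length over its endomorphism ring. Likewise, as $M$ is $k$-reduced, $\dim M_k\leq\dim M_{\inn}+\dim M_{\out}$. Therefore $eM$ is infinite-dimensional, and so is $\overline{M}$. Finally, $\overline{M}$ is indecomposable by (1).
\end{proof}

Applying Proposition \ref{prop:preserves} to $(Q,S)$ and to $\mu_k(Q,S)$ yields:

\begin{coro}\label{coro:invariance}
The algebra $\jacobalg{Q,S}$ has a superdecomposable pure-injective module if and only if $\jacobalg{\mu_k(Q,S)}$ has one. The two algebras have the same number of isomorphism classes of generic modules.
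\end{coro}

\section{Superdecomposable modules vs.\ field extensions}\label{sec:fields}

Let $\field_0\subseteq\field$ be a field extension. In the next lemma, $R$ is a $\field_0$-algebra with local units, and its modules $X$ satisfy $RX=X$. We write $R_\field$ and $X_\field$ for the scalar extensions. The first case of the proof adapts Shock's leading coefficient argument for the uniform dimension of polynomial rings \cite{Sh}. The second adapts a standard argument for finite normalizing extensions \cite[\S10.1]{MR}.

\begin{lemma}\label{lemma:uniform}
If the $R$-module $X$ has no uniform submodule, then the $R_\field$-module $X_\field$ has no uniform submodule.
\end{lemma}

\begin{proof}
Let $U$ be a non-zero $R_\field$-submodule of $X_\field$. We show that $U$ is not uniform.

\setcounter{case}{0}
\begin{case}
Suppose that $\field=\field_0(T)$ is purely transcendental. Order the set $T$ totally, and order the monomials in $T$ lexicographically. Put $X[T]:=X\otimes_{\field_0}\field_0[T]\subseteq X_\field$. Clearing denominators shows that $U\cap X[T]\neq0$. Choose a non-zero $f\in U\cap X[T]$ that involves as few monomials as possible. Then every non-zero element of $Rf$ involves exactly the same monomials as $f$. Hence taking the coefficient of the largest of these monomials is an injective $R$-linear map $Rf\to X$.

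The image of this map is not uniform, so it contains non-zero submodules $Y_1$ and $Y_2$ with $Y_1\cap Y_2=0$. Let $Z_1,Z_2\subseteq Rf$ be their preimages. A non-zero element of $\field_0[T]Z_i$ is a sum $\sum_m mz_m$ over distinct monomials $m$, with $0\neq z_m\in Z_i$. Its leading coefficient is that of $z_m$ for the largest $m$ that occurs, so it lies in $Y_i$. Therefore $\field_0[T]Z_1\cap\field_0[T]Z_2=0$. Clearing denominators once more, we get $\field Z_1\cap\field Z_2=0$. These are non-zero $R_\field$-submodules of $U$.
\end{case}

\begin{case}
Suppose that $\field$ has a finite basis $\lambda_1,\dots,\lambda_n$ over $\field_0$, and assume that $U$ is uniform. For an $R$-submodule $N\subseteq U$, set
\[
N^\circ:=\{u\in U\mid \lambda_iu\in N\text{ for all }i\}.
\]
This is the largest $R_\field$-submodule of $N$. The operation $N\mapsto N^\circ$ commutes with unions of chains, so by Zorn's lemma we may choose $N$ maximal with $N^\circ=0$. If $N_1$ and $N_2$ properly contain $N$, then $(N_1\cap N_2)^\circ=N_1^\circ\cap N_2^\circ\neq0$, and hence $N_1\cap N_2\neq N$. So $U/N$ is a uniform $R$-module. Furthermore, $u\mapsto(\lambda_iu+N)_i$ is an $R$-linear embedding of $U$ into $(U/N)^n$.

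By induction on $n$, a non-zero submodule of a finite direct sum $Y^n$ has a non-zero submodule that embeds into $Y$. Taking $Y=U/N$, we find a uniform $R$-submodule of $U$. It lies in $X_\field$, which is isomorphic to $X^n$ as an $R$-module. Taking $Y=X$, we find a uniform submodule of $X$, a contradiction.
\end{case}

\begin{case}
Suppose that $\field$ is algebraic over $\field_0$. A non-zero $u\in U$ lies in $X_{\field'}$ for some finite subextension $\field'$. By Case 2, the module $R_{\field'}u$ contains a direct sum of two non-zero submodules. Extending scalars from $\field'$ to $\field$ gives such a direct sum inside $U$.
\end{case}

An arbitrary extension is an algebraic extension of a purely transcendental one, so the lemma follows from Cases 1 and 3.
\end{proof}

\begin{theorem}\label{thm:ascent}
If a $\field_0$-algebra $A_0$ has a superdecomposable pure-injective module, then so does $A:=A_0\otimes_{\field_0}\field$.
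\end{theorem}

\begin{proof}
Let $\mathcal{C}$ be a skeleton of $\operatorname{mod}$-$A_0$, and let
\[
R:=\bigoplus_{L,L'\in\mathcal{C}}\Hom_{A_0}(L,L').
\]
This is a $\field_0$-algebra with local units, and its modules are the additive functors $\mathcal{C}\to\mathbf{Ab}$. By Theorem \ref{thm:pi-criteria}(2), there is a superdecomposable injective $R$-module $X$. It has no uniform submodule. By Lemma \ref{lemma:uniform}, the injective hull $J$ of the $R_\field$-module $X_\field$ is superdecomposable.

Let $\mathcal{C}_\field$ be the category with the same objects as $\mathcal{C}$ and with morphism spaces $\Hom_{A_0}(L,L')\otimes_{\field_0}\field$. The additive functors on $\mathcal{C}_\field$ are the $R_\field$-modules. Since the objects of $\mathcal{C}$ are finitely presented, the functor
\[
j:\mathcal{C}_\field\longrightarrow\operatorname{mod}\text{-}A,\qquad L\longmapsto L\otimes_{\field_0}\field,
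\]
is fully faithful. Restriction along $j$ is an exact functor between the two categories of additive functors. It has a right adjoint $j_*$, the right Kan extension, which therefore preserves injective objects. As $j$ is fully faithful, so is $j_*$.

Thus $j_*J$ is an injective functor on $\operatorname{mod}$-$A$ with endomorphism ring $\End(J)$. By Theorem \ref{thm:pi-criteria}(2), there is a pure-injective $A$-module with this endomorphism ring. It is superdecomposable because $J$ is.
\end{proof}

\begin{theorem}\label{thm:ziegler-any-field}
Let $A$ be an algebra of finite or countable dimension over an arbitrary field $\field$. Then $A$ has a superdecomposable pure-injective module if and only if $\pp(A)$ has undefined width.
\end{theorem}

\begin{proof}
The ``only if'' part is contained in Theorem \ref{thm:ziegler}. Conversely, let $\pi:L\to W$ be a surjection from a sublattice $L$ of $\pp(A)$ onto a wide lattice. Whenever $x<y$ in $L$ and $\pi(x)\neq\pi(y)$, the interval $[x,y]$ maps onto $[\pi(x),\pi(y)]$. So we can choose two elements of $[x,y]$ with incomparable images. Start from two elements of $L$ with distinct images, and close up under meets, joins and these choices. We obtain a countable sublattice $L'\subseteq L$ such that $\pi(L')$ is wide.

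Fix a basis of $A$ that contains $1$, and fix a formula representing each element of $L'$. Let $\field_0\subseteq\field$ be the subfield generated by the structure constants of $A$ and by the coordinates of the coefficients of these formulas. It is countable. The $\field_0$-span $A_0$ of the basis is a countable ring with $A=A_0\otimes_{\field_0}\field$.

Reading a formula over $A_0$ as a formula over $A$ defines a lattice homomorphism $\pp(A_0)\to\pp(A)$. It is injective, because $\varphi(M\otimes_{\field_0}\field)=\varphi(M)\otimes_{\field_0}\field$ for every $A_0$-module $M$ and every $\varphi\in\pp(A_0)$. Its image contains $L'$. Hence $\pp(A_0)$ has undefined width. By Theorem \ref{thm:ziegler}, the ring $A_0$ has a superdecomposable pure-injective module, and by Theorem \ref{thm:ascent} so does $A$.
\end{proof}

Together with Theorem \ref{thm:known}(1), this gives:

\begin{coro}\label{coro:classes}
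Over any algebraically closed field, every wild algebra, every tubular algebra and every non-domestic string algebra has a superdecomposable pure-injective module.
\end{coro}

\section{Examples}\label{sec:examples}

From now on, $\field$ is algebraically closed.

\begin{defi}
A $\field$-algebra has \emph{property (L)} if it has a superdecomposable pure-injective module and infinitely many pairwise non-isomorphic generic modules.
\end{defi}

The algebras in Corollary \ref{coro:classes} are non-domestic, so they have property (L) by Theorem \ref{thm:known}(2). Recall that a string algebra with infinitely many bands is non-domestic \cite{BR}. If a quotient of an algebra has property (L), then so does the algebra. Indeed, restriction of scalars along a surjection is fully faithful, and it preserves pure-injectivity by Theorem \ref{thm:pi-criteria}(1).

\begin{lemma}\label{lemma:two-relations}
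Consider the quiver with arrows $a_1,a_2:1\to2$ and $b_1,b_2:2\to3$. Let $V$ be a space of dimension at most $2$ of linear combinations of paths from $1$ to $3$. Then the quotient $A_V$ of the path algebra by $V$ has property (L).
\end{lemma}

\begin{proof}
Passing to a quotient, we may assume that $\dim V=2$. The space of paths from $1$ to $3$ is the tensor product of the two spaces of arrows. In its projectivization, the line $\mathbb{P}(V)$ meets the quadric of rank-one tensors in one of three ways. In each case we choose suitable bases of the arrow spaces.

\setcounter{case}{0}
\begin{case}
The line lies in the quadric. Then $V=\langle b_1a_1,b_1a_2\rangle$ or $V=\langle b_1a_1,b_2a_1\rangle$. The quotient of $A_V$ by $b_1$, respectively by $a_1$, is the path algebra of a wild quiver.
\end{case}

\begin{case}
The line meets the quadric in two points. Then $V=\langle b_1a_1,b_2a_2\rangle$, and $A_V$ is a string algebra. It has the bands $(b_2a_1)^{-1}b_1a_2(a_1^{-1}a_2)^n$ for all $n\geq0$.
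\end{case}

\begin{case}
The line is tangent to the quadric. Then $V=\langle b_1a_1,\,b_1a_2+b_2a_1\rangle$. We check that $A_V$ is wild; compare the wild potential on the Markov quiver in \cite{GLS}. Give $a_1,b_1$ degree $0$ and $a_2,b_2$ degree $1$. The corresponding Galois covering has vertices $x_n,y_n,z_n$ for $n\in\mathbb{Z}$. It has arrows from $x_n$ to $y_n$ and $y_{n+1}$, and from $y_n$ to $z_n$ and $z_{n+1}$. Its relations go from $x_n$ to $z_n$ and from $x_n$ to $z_{n+1}$. Consider the dimension vector with non-zero entries
\[
(x_1,x_2,x_3)=(2,4,4),\quad (y_1,\dots,y_6)=(1,3,6,6,3,1),\quad (z_4,z_5,z_6)=(4,4,2).
\]
On its support there is only one relation, which goes from $x_3$ to $z_4$. The vertices, the arrows and this relation contribute $164$, $-184$ and $16$ to the Tits form, whose value is thus $-4$. The Tits form of a tame algebra with acyclic quiver is non-negative on dimension vectors \cite{dlP}, and a Galois covering of a tame algebra is tame \cite{DS}. So $A_V$ is not tame, and it is wild by Drozd's theorem \cite{Dr}.\qedhere
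\end{case}
\end{proof}

We now introduce the quivers to which everything will be reduced.
\begin{itemize}
\item[(K)] Two vertices joined by at least three parallel arrows.
\item[(M)] The Markov quiver, with arrows $a_1,a_2:1\to2$, \ $b_1,b_2:2\to3$ and $c_1,c_2:3\to1$.
\item[(T)] The quiver with arrows $a_1,a_2:1\to2$, \ $b_1:2\to3$, \ $b_2:2\to4$, \ $c_1:3\to1$, \ $c_2:4\to1$ and $d:3\to4$.
\item[(P)] The quiver with arrows $a_i,a_i':u_i\to v_i$, \ $b_i:v_i\to w_i$ and $c_i:w_i\to u_i$ for $i=1,2$, and one more arrow $d:w_1\to w_2$.
\item[(A)] The quiver obtained from (P) by deleting $d$ and identifying $w_1$ with $w_2$.
\item[(S)] For $(p_1,\dots,p_t)$ equal to $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, the following quiver. It has arrows $a,a':u\to v$ and, for each $i$, arrows $b_i:v\to w_i$ and $c_i:w_i\to u$. For each $i$, a path of length $p_i-2$ starts at $w_i$ and runs through new vertices.
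\end{itemize}

\begin{prop}\label{prop:list}
If $Q$ is one of these quivers and $S$ is a non-degenerate potential on $Q$, then $\Lambda=\jacobalg{Q,S}$ has property (L).
\end{prop}

\begin{proof}
In each case we exhibit a finite-dimensional quotient of $\Lambda$ with property (L). In the cases (M), (T) and (S), every cycle contains one of the arrows $c_i$, and deleting these arrows leaves an acyclic quiver. So the quotient $A$ of $\Lambda$ by the $c_i$ is the path algebra of that acyclic quiver, modulo the parts of the derivatives $\partial_{c_i}(S)$ that involve no $c_j$.

\setcounter{case}{0}
\begin{case}
For (K), the algebra $\Lambda$ is a wild path algebra. For (M), the algebra $A$ is one of those in Lemma \ref{lemma:two-relations}.
\end{case}

\begin{case}
For (T), the relations of $A$ are $b_1\ell_1$ and $b_2\ell_2+db_1\ell_3$, where each $\ell_i$ is a linear combination of $a_1$ and $a_2$. Put $V:=\langle b_1\ell_1,\,b_2\ell_2+b_1\ell_3\rangle$. An $A_V$-module $M$ becomes an $A$-module if we place $M_3$ at both vertices $3$ and $4$ and let $d$ act as the identity. This functor is fully faithful, commutes with direct sums and products, and at most doubles the length over the endomorphism ring. So it preserves superdecomposable, pure-injective and generic modules, and Lemma \ref{lemma:two-relations} applies.
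\end{case}

\begin{case}
For (P) and (A), the cubic part of $S$ is $c_1b_1\ell_1+c_2b_2\ell_2$, where $\ell_i$ is a linear combination of $a_i$ and $a_i'$. After a change of arrows we may assume that $\ell_i\in\field a_i$. Let $A$ be the quotient of the path algebra by the paths $b_ia_i$, the paths $a_ic_i$, and all paths of the form $c_ib_j$. This is a finite-dimensional string algebra.

The cyclic derivatives of the cubic part of $S$ vanish in $A$. Every longer cycle contains two disjoint cyclic subwords of the form $c_ib_j$. One of them survives in each term of each cyclic derivative, so these derivatives vanish too. Thus $A$ is a quotient of $\Lambda$. Put
\[
\omega_n:=b_1a_1'(a_1^{-1}a_1')^nc_1\qquad\text{and}\qquad\omega:=b_2a_2'c_2 .
\]
For all $n\geq0$, the word $d^{-1}\omega\,d\,\omega_n$ is a band in case (P), and $\omega^{-1}\omega_n$ is a band in case (A). So $A$ is non-domestic.
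\end{case}

\begin{case}
For (S), the cubic part of $S$ is $\sum_ic_ib_i\ell_i$, where each $\ell_i$ is a linear combination of $a$ and $a'$. The relations of $A$ are the elements $b_i\ell_i$. We claim that $\ell_i$ and $\ell_j$ are linearly independent for $i\neq j$. To see this, restrict to the vertices $u,v,w_i,w_j$ and premutate at $w_i$. The quadratic and cubic parts of the resulting potential are
\[
[c_ib_i]\ell_i\qquad\text{and}\qquad c_jb_j\ell_j+[c_ib_i]b_i^*c_i^* .
\]
Non-degeneracy forces $\ell_i\neq0$, and the reduction deletes $\ell_i$ and $[c_ib_i]$. It is carried out by a change of arrows followed by a unitriangular automorphism \cite[\S4]{DWZ1}. So the cubic part of the reduced potential is obtained by setting these two arrows equal to zero. If $\ell_j\in\field\ell_i$, this cubic part vanishes. A further mutation at $w_j$ then leaves a $2$-cycle between $u$ and $v$, against non-degeneracy. This proves the claim.

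Consequently, $A$ is the coextension of the Kronecker algebra by $t$ pairwise non-isomorphic simple regular modules, with linearly oriented branches of $p_i-1$ vertices. It is a cotubular algebra of type $(p_1,\dots,p_t)$, and hence a tubular algebra \cite[\S5.2]{Ri84}.\qedhere
\end{case}
\end{proof}

\section{Prest's conjecture for Jacobian algebras}\label{sec:conjecture}

\begin{lemma}\label{lemma:subquiver}
Let $Q$ be a connected $2$-acyclic quiver that is not mutation-equivalent to a Dynkin or Euclidean quiver. Then some quiver mutation-equivalent to $Q$ has a full subquiver of one of the forms (K), (M), (T), (P), (A), (S).
\end{lemma}

\begin{proof}
We may assume that (K) never occurs. Then the mutation class of $Q$ is finite, and $Q$ has at least three vertices. By the classification of Felikson--Shapiro--Tumarkin \cite{FeST}, either $Q$ is the quiver of a triangulation of a marked surface, or $Q$ is mutation-equivalent to one of
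\[
E_6,\ E_7,\ E_8,\quad \widetilde{E}_6,\ \widetilde{E}_7,\ \widetilde{E}_8,\quad E_6^{(1,1)},\ E_7^{(1,1)},\ E_8^{(1,1)},\quad X_6,\ X_7 .
\]
The first six are excluded by hypothesis. The next three are of the form (S), up to mutations at sinks and sources of their tails. The last two contain (A) as a full subquiver.

For surfaces we refer to \cite{FoST}. All triangulations of a given surface have mutation-equivalent quivers. Discs with at most two punctures and unpunctured annuli give Dynkin or Euclidean types, so they are excluded. The once-punctured torus gives (M), and the sphere with four punctures gives (S) of type $(2,2,2,2)$. We claim that every other surface can be cut along arcs so that one of the pieces is among the following, with a single marked point on each boundary component:
\begin{itemize}
\item an unpunctured torus with one boundary component;
\item an unpunctured pair of pants;
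\item a once-punctured annulus.
\end{itemize}
Let the surface have genus $g$, with $b$ boundary components and $p$ punctures. Below, a loop that is isotopic to a boundary segment is understood to be that segment.

If $b=0$ and $p=1$, then $g\geq2$, and a separating loop cuts off the first piece. If $b=0$ and $p\geq2$, cut along an arc that joins two punctures. The result has boundary, and has either positive genus or at least three punctures. So we may assume that $b\geq1$. If $g\geq1$, a loop based on the boundary that surrounds one handle and nothing else cuts off the first piece. Now let $g=0$. If $b\geq3$, three loops based on three different boundary components bound the second piece. If $b=2$, then $p\geq1$, and two loops based on the two boundary components bound the third piece. If $b=1$, then $p\geq3$, and cutting along an arc that joins two punctures leads to the previous case. This proves the claim.

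The three pieces have triangulations with quivers (T), (P) and (A), respectively. For (T), start from a triangulated once-punctured torus, double one arc, and insert the boundary between the two copies. For (P), take two loops based on one boundary component, each surrounding one of the other two, and triangulate the two annuli that they cut off. For (A), take a loop at the puncture that separates the two boundary components, and triangulate the two resulting annuli.

Extend the triangulation of the piece to the whole surface. The triangles adjacent to interior arcs of the piece lie in the piece, and none of them is self-folded. So these arcs span a full subquiver of the required form.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\field$ be an algebraically closed field, and let $(Q,S)$ be a non-degenerate QP with $Q$ connected. The following are equivalent.
\begin{enumerate}
\item There is no superdecomposable pure-injective $\jacobalg{Q,S}$-module.
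\item The algebra $\jacobalg{Q,S}$ is finite-dimensional and domestic.
\item The quiver $Q$ is mutation-equivalent to a Dynkin or Euclidean quiver.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $(Q,S)$ is non-degenerate, every sequence of mutations of $Q$ lifts to a sequence of mutations of $(Q,S)$.

Suppose that (3) holds. Then $(Q,S)$ mutates to a QP whose quiver is Dynkin or Euclidean, and whose Jacobian algebra is therefore the path algebra. So $\jacobalg{Q,S}$ is finite-dimensional. By Corollary \ref{coro:invariance} and Theorem \ref{thm:known}(3), it has no superdecomposable pure-injective module and at most one generic module. Thus (1) holds, and so does (2) by Theorem \ref{thm:known}(2).

Suppose that (3) fails. By Lemma \ref{lemma:subquiver}, the QP $(Q,S)$ mutates to a QP $(Q',S')$ whose quiver has a full subquiver from the list in \S\ref{sec:examples}. The restriction of $(Q',S')$ to this subquiver is non-degenerate, so its Jacobian algebra has property (L) by Proposition \ref{prop:list}. That algebra is a quotient of $\jacobalg{Q',S'}$, which therefore has property (L) too. By Corollary \ref{coro:invariance}, so does $\jacobalg{Q,S}$. Thus (1) fails, and so does (2) by Theorem \ref{thm:known}(2).
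\end{proof}

\begin{remark}
The equivalence of (2) and (3) is essentially known from the study of representation type in \cite{GLS}, and (3) implies (1) also by \cite{JPB}. The new part of Theorem \ref{thm:main} is the existence of superdecomposable pure-injective modules in all remaining cases. Over $\mathbb{C}$, it applies to every non-degenerate potential on the quiver of a triangulated surface other than a disc with at most two punctures or an unpunctured annulus. This includes the sphere with four punctures.
\end{remark}

\end{document}
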